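\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoA}{Theorem A}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}

\begin{document}
\title{A short proof of Lai's theorem on $2$-adic zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Lai showed that each interval $[s+3,3s+5]$, $s=0,1,2,\ldots$, contains an odd integer $j$ for which the $2$-adic zeta value $\zeta_2(j)$ is irrational. We give a short proof of this theorem. The same argument works for the interval $[s+3,\,2.13s+5.3]$, and it shows that one of $\zeta_2(9),\zeta_2(11),\zeta_2(13)$ is irrational.

We pair the partial fractions $(t+k+1/2)^{-i}$ with one another by a Volkenborn integral and take the Gram determinant. Its denominator and its size are bounded entry by entry. One reduction modulo a prime shows that it is nonzero, and one triangular change of basis shows that it is divisible by a large power of $2$.
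\end{abstract}

\section{Introduction}

The arithmetic study of the Riemann zeta function at odd integers began with Ap\'ery's theorem \cite{Ape79} that $\zeta(3)\notin\mathbb{Q}$. Hypergeometric linear forms later gave infinitely many irrational odd zeta values (Ball and Rivoal \cite{BR01}), and an irrational number among $\zeta(5),\zeta(7),\zeta(9),\zeta(11)$ (Zudilin \cite{Zud01}). Zudilin \cite{Zud17} also proposed to use determinants of linear forms. Fauzan's recent preprint \cite{Fau26} on the irrationality of $\zeta(5)$ showed how much can be gained in this way.

This paper concerns the $2$-adic analogues. For an integer $j\geqslant 2$, put $\zeta_2(j):=L_2(j,\omega^{1-j})\in\mathbb{Q}_2$, where $L_2$ is the Kubota--Leopoldt $L$-function and $\omega$ is the Teichm\"uller character. We write $v_2$ for the $2$-adic valuation, $|\cdot|$ for the real absolute value, and $d_n$ for the least common multiple of $1,\ldots,n$.

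\begin{theoA}[Calegari \cite{Cal05}; Calegari, Dimitrov and Tang \cite{CDT25}]
The numbers $\zeta_2(3)$ and $\zeta_2(5)$ are irrational.
\end{theoA}

Lai, Sprang and Zudilin \cite{LSZ25} found a second proof for $\zeta_2(5)$. Kilani has proved the irrationality of $\zeta_2(7)$ by Fauzan's method; we know this work only through the account in \cite[\S\S1, 3]{Lai26}. Sprang \cite{Spr20} showed that infinitely many odd $p$-adic zeta values are irrational, and Lai and Sprang \cite{LS23} improved the count. Our aim is a simple proof of the main theorem of \cite{Lai23}.

\begin{theorem}[{Lai \cite[Theorem 1.1]{Lai23}}]\label{thm1}
Let $s\geqslant 0$ be an integer. Then $\zeta_2(j)$ is irrational for some odd $j$ with $s+3\leqslant j\leqslant 3s+5$. In particular, $\zeta_2(7),\zeta_2(9),\zeta_2(11),\zeta_2(13)$ are not all rational.
\end{theorem}

The results on individual values cover $s\leqslant 4$. For general $s$, the original proof is the only one we know. We obtain Theorem \ref{thm1} as the case $a=s+2$ of a stronger statement, which takes no extra work.

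\begin{theorem}\label{thm2}
Let $s\geqslant 0$ and $a\geqslant 1$ be integers such that
\[ (4\log 2-1)\,a>s+2. \]
Then $\zeta_2(j)$ is irrational for some odd $j$ with $s+3\leqslant j\leqslant s+2a+1$.
\end{theorem}

Here $4\log 2-1=1.7725\ldots$, so the least admissible $a$ gives $s+2a+1<2.13s+5.3$. The choice $(s,a)=(1,2)$ recovers the irrationality of $\zeta_2(5)$. The choice $(s,a)=(5,4)$ shows that one of $\zeta_2(9),\zeta_2(11),\zeta_2(13)$ is irrational. The paper \cite{Lai23} also has two supplementary theorems that involve the Hurwitz values $\zeta_2(j,1/4)$ with $j$ even. We do not treat those values.

\subsection{An outline of the proof of Theorem \ref{thm2}}

We consider the determinant $\Delta_n$ of order $2an$ with entries
\[ \int_{\mathbb{Z}_2}\frac{\mathrm{d}^s}{\mathrm{d}t^s}\left(\frac{1}{(t+k+\frac12)^i\,(t+\ell+\frac12)^j}\right)\mathrm{d}t \qquad (-n\leqslant k,\ell<n,\quad 1\leqslant i,j\leqslant a). \]
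Suppose that the zeta values in Theorem \ref{thm2} are rational. Then the entries are bounded rational numbers, and clearing their obvious denominators turns $\Delta_n$ into an integer of size at most $\exp\big((4a(a+s+2)+o(1))n^2\big)$. This integer is nonzero when $n$ is a large prime. Its $2$-adic valuation is at least $(16a^2+o(1))n^2$, which is too large for an integer of that size.

The proof in \cite{Lai23} uses well-poised hypergeometric linear forms. It needs integrality lemmas for their building blocks, the extraction of a product of primes $\Phi_n$ from the coefficients, the asymptotics of $\Phi_n$, and a separate argument for the constant term. Its hardest part is nonvanishing, which is proved by finding the exact valuation of a Volkenborn integral. None of these steps occurs here. Nor do we need the prime-by-prime bounds for minors, or the real analysis, of determinant proofs such as \cite{Lai26,OAI26}. We take for granted only the textbook facts recalled in Section \ref{sec2} and the growth of $d_n$.

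Several ingredients come from earlier work. Volkenborn integrals of rational functions were brought into this subject by Sprang \cite{Spr20}. The $s$-th derivative is used as in \cite{Lai23}. The shift by $1/2$ is used in \cite{LSZ25}, and the products $W_k$ of Section \ref{sec6} are, up to normalization, essentially the quotients of Pochhammer symbols found there. The use of a determinant of growing order follows \cite{Zud17,Fau26}, and our $2$-adic estimate is in the spirit of Laurent's interpolation determinants \cite{Lau91}. Nonvanishing by an auxiliary prime is an idea of Lai and Sprang \cite{LS23}, applied to determinants by Kilani and in \cite{Lai26,OAI26}. What we add is the choice of matrix, for which every one of these steps is short.

\section{Preliminaries}\label{sec2}

\subsection{Volkenborn integrals}

Let $f\in\mathbb{Q}(t)$ have no pole in $\mathbb{Z}_2$. The averages $I_e(f):=2^{-e}\sum_{b=0}^{2^e-1}f(b)$ converge in $\mathbb{Q}_2$ as $e\to\infty$, and their limit is the Volkenborn integral $\int_{\mathbb{Z}_2}f(t)\,\mathrm{d}t$; see \cite[Chapter 5, \S5]{Rob00}. The definition gives at once
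\begin{align}
\int_{\mathbb{Z}_2}f(t+1)\,\mathrm{d}t&=\int_{\mathbb{Z}_2}f(t)\,\mathrm{d}t+f'(0),\label{shift}\\
\int_{\mathbb{Z}_2}f(t)\,\mathrm{d}t&=2^{-h}\sum_{b=0}^{2^h-1}\int_{\mathbb{Z}_2}f(b+2^hz)\,\mathrm{d}z\qquad(h=0,1,2,\ldots).\label{split}
\end{align}

Let $\mathcal{R}$ be the ring of quotients $A(z)/B(z)$ with $A\in\mathbb{Z}[z]$ and $B\in1+2\mathbb{Z}[z]$. It is closed under differentiation.

\begin{lemma}\label{lem_int}
Let $f$ be as above, and let $h\geqslant0$, $s\geqslant 0$ and $w$ be integers. If $f(b+2^hz)\in2^w\mathcal{R}$ for all $b\in\mathbb{Z}$, then
\[ v_2\left(\int_{\mathbb{Z}_2}f^{(s)}(t)\,\mathrm{d}t\right)\geqslant w-(s+1)h-1. \]
\end{lemma}

\begin{proof}
Any $\phi\in\mathcal{R}$ maps $\mathbb{Z}$ into $\mathbb{Z}_2$ and preserves congruences modulo $2^e$. Hence $I_0(\phi)\in\mathbb{Z}_2$ and
\[ I_{e+1}(\phi)-I_e(\phi)=2^{-e-1}\sum_{b=0}^{2^e-1}\big(\phi(b+2^e)-\phi(b)\big)\in\tfrac12\mathbb{Z}_2, \]
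so the integral of $\phi$ lies in $\frac12\mathbb{Z}_2$. By the chain rule, $f^{(s)}(b+2^hz)\in2^{w-sh}\mathcal{R}$. Now apply \eqref{split} to $f^{(s)}$.
\end{proof}

\subsection{The $2$-adic zeta values}

For an integer $j\geqslant2$, the definition of $L_2(j,\omega^{1-j})$ by Volkenborn integrals \cite[\S\S11.2--11.3]{Coh07} reads
\[ \zeta_2(j)=\frac{1}{4(j-1)}\left(\int_{\mathbb{Z}_2}\frac{\mathrm{d}z}{(4z+1)^{j-1}}+\int_{\mathbb{Z}_2}\frac{\mathrm{d}z}{(4z+3)^{j-1}}\right). \]
By \eqref{split} with $h=1$, this is equivalent to the following formula, also noted in \cite{LSZ25}:
\begin{equation}\label{zeta}
\int_{\mathbb{Z}_2}\frac{\mathrm{d}t}{(t+\frac12)^{j-1}}=(j-1)\,2^j\,\zeta_2(j).
\end{equation}
The $p$-adic $L$-function of an odd character is identically zero \cite[\S11.3]{Coh07}. Thus $\zeta_2(j)=0$ for even $j$.

\section{Rational functions and determinants}

Fix integers $s\geqslant0$ and $a\geqslant1$.

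\begin{definition}
For integers $k$ and $i\geqslant1$, and for $f\in\mathbb{Q}(t)$ without poles in $\mathbb{Z}_2$, put
\[ f_{k,i}(t):=\frac{1}{(t+k+\frac12)^i},\qquad \mathcal{L}(f):=\int_{\mathbb{Z}_2}f^{(s)}(t)\,\mathrm{d}t. \]
For $n\geqslant1$, let $J_n$ be the set of the $2an$ integer pairs $(k,i)$ with $-n\leqslant k<n$ and $1\leqslant i\leqslant a$, in lexicographic order. Put
\[ \Delta_n:=\det\big(\mathcal{L}(f_{k,i}f_{\ell,j})\big)_{(k,i),(\ell,j)\in J_n}\in\mathbb{Q}_2. \]
\end{definition}

To write down the entries, set $\xi_1:=0$ and $\xi_m:=\zeta_2(m+s+1)$ for $m\geqslant2$. For $m\geqslant1$ and $k\in\mathbb{Z}$, set
\begin{equation}\label{defZ}
c_m:=(-1)^s\,2^{m+s+1}\frac{(m+s)!}{(m-1)!}\in\mathbb{Z},\qquad
Z_m(k):=c_m\left(\xi_m-\sum_{\nu=1}^{|k|}\frac{\sgn(k)^{m+s}}{(2\nu-1)^{m+s+1}}\right).
\end{equation}

\begin{lemma}\label{lem_entries}
We have $\mathcal{L}(f_{k,i}f_{k,j})=Z_{i+j}(k)$. For $k\neq\ell$ we have
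\begin{equation}\label{entry}
\mathcal{L}(f_{k,i}f_{\ell,j})=\sum_{m=1}^{i}\binom{-j}{i-m}\frac{Z_m(k)}{(\ell-k)^{i+j-m}}+\sum_{m=1}^{j}\binom{-i}{j-m}\frac{Z_m(\ell)}{(k-\ell)^{i+j-m}}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{zeta} and \eqref{shift},
\[ \mathcal{L}(f_{0,m})=c_m\,\zeta_2(m+s+1),\qquad \mathcal{L}(f_{k+1,m})-\mathcal{L}(f_{k,m})=f_{k,m}^{(s+1)}(0)=-\frac{c_m}{(2k+1)^{m+s+1}}. \]
Therefore $\mathcal{L}(f_{k,m})=Z_m(k)$ for $m\geqslant2$, while $\mathcal{L}(f_{k,1})=Z_1(k)+c_1\zeta_2(s+2)$. This gives the first claim. For $k\neq\ell$, the binomial expansion at each of the two poles gives
\[ f_{k,i}f_{\ell,j}=\sum_{m=1}^{i}\binom{-j}{i-m}\frac{f_{k,m}}{(\ell-k)^{i+j-m}}+\sum_{m=1}^{j}\binom{-i}{j-m}\frac{f_{\ell,m}}{(k-\ell)^{i+j-m}}. \]
The left side is $O(t^{-2})$ at infinity, so the coefficients of $f_{k,1}$ and $f_{\ell,1}$ add up to zero. Hence $\zeta_2(s+2)$ cancels when we apply $\mathcal{L}$, and we get \eqref{entry}.
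\end{proof}

\section{Arithmetic properties of the determinants}\label{sec4}

In this section and the next we assume that
\begin{equation}\label{H}
\zeta_2(s+3),\ \zeta_2(s+4),\ \ldots,\ \zeta_2(s+2a+1)\ \text{ are rational.}\tag{H}
\end{equation}
Let $D\geqslant 1$ be a common denominator of these numbers. Then $D\xi_m\in\mathbb{Z}$ for $1\leqslant m\leqslant2a$.

\begin{lemma}\label{lem_den}
Under \eqref{H}, the number $N_n:=D^{2an}\,d_{2n}^{\,2a(a+s+2)n}\,\Delta_n$ is an integer.
\end{lemma}

\begin{proof}
Let $(k,i),(\ell,j)\in J_n$. By \eqref{defZ}, $D\,d_{2n}^{\,m+s+1}Z_m(k)\in\mathbb{Z}$ for $m\leqslant2a$. Also $k-\ell$ divides $d_{2n}$ if $k\neq\ell$. So Lemma \ref{lem_entries} gives $D\,d_{2n}^{\,i+j+s+1}\mathcal{L}(f_{k,i}f_{\ell,j})\in\mathbb{Z}$. Multiply row $(k,i)$ by $D\,d_{2n}^{\,i+s+1}$ and column $(\ell,j)$ by $d_{2n}^{\,j}$. The total exponent of $d_{2n}$ is $2n\sum_{i=1}^a(2i+s+1)=2a(a+s+2)n$.
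\end{proof}

\begin{lemma}\label{lem_nonzero}
Under \eqref{H}, we have $\Delta_q\neq0$ for every odd prime $q$ that does not divide $c_1D$.
\end{lemma}

\begin{proof}
All congruences are modulo $q$, between $q$-integral rational numbers. Call an integer $k\in[-q,q)$ \emph{inner} if $|k|<q/2$, and \emph{outer} otherwise. The only multiple of $q$ that can occur among $1,3,\ldots,2|k|-1$ is $q$ itself, and it occurs exactly when $k$ is outer. Thus, for $m\leqslant2a$,
\begin{equation}\label{cong}
q^{m+s+1}Z_m(k)\equiv\begin{cases}0&\text{if $k$ is inner},\\ -\sgn(k)^{m+s}c_m&\text{if $k$ is outer}.\end{cases}
\end{equation}
Scaling rows and columns by powers of $q$ turns the matrix of $\Delta_q$ into the matrix $E$ with blocks
\[ E_{k,\ell}:=\big(q^{i+j+s+1}\mathcal{L}(f_{k,i}f_{\ell,j})\big)_{1\leqslant i,j\leqslant a}\qquad(-q\leqslant k,\ell<q). \]
Since $|k-\ell|<2q$, Lemma \ref{lem_entries} and \eqref{cong} show that $E$ is $q$-integral. They also show that $E_{k,k}\equiv0$ if $k$ is inner. Moreover $E_{k,\ell}\equiv0$ if $k\not\equiv\ell$, because $i+j-m\geqslant1$ in every term of \eqref{entry}.

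Each residue class modulo $q$ contains one inner $k$ and one outer $\ell$, and $\ell=k+\sigma q$ with $\sigma=\sgn(\ell)$. If we group the indices by residue class, the reduction of $E$ becomes block diagonal, with blocks
\[ \begin{pmatrix}0&E_{k,\ell}\\ E_{k,\ell}^{\mathsf T}&E_{\ell,\ell}\end{pmatrix}. \]
It remains to show that $\det E_{k,\ell}\not\equiv0$ for such a pair. By \eqref{entry} and \eqref{cong}, the $(i,j)$ entry of $E_{k,\ell}$ is congruent to
\[ -\sigma^s(-\sigma)^{i+j}P_j(i),\qquad\text{where}\quad P_j(x):=\sum_{m=1}^{j}(-1)^mc_m\binom{-x}{j-m}. \]
The polynomial $P_j$ has degree $j-1$ and leading coefficient $\pm c_1/(j-1)!$. By Vandermonde's formula, the integer matrix $(P_j(i))_{1\leqslant i,j\leqslant a}$ has determinant $\pm c_1^a$. Hence $\det E_{k,\ell}\equiv\pm c_1^a\not\equiv0$.
\end{proof}

\section{Archimedean norm of the determinants}

\begin{lemma}\label{lem_arch}
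Under \eqref{H}, we have $|\Delta_n|\leqslant\exp(O(n\log n))$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The exponent $m+s+1$ in \eqref{defZ} is at least $2$, so $|Z_m(k)|\leqslant|c_m|(|\xi_m|+2)$ for $m\leqslant 2a$ and all $k$. By Lemma \ref{lem_entries}, the entries are bounded by a constant $C$ independent of $n$. Hence $|\Delta_n|\leqslant(2an)!\,C^{2an}$.
\end{proof}

\section{$2$-adic norm of the determinants}\label{sec6}

\begin{lemma}\label{lem_2adic}
We have $v_2(\Delta_n)\geqslant16a^2n^2-O(n\log n)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
For $(k,i)\in J_n$, put
\[ W_k(t):=\prod_{\ell=-n}^{k-1}\frac{4(\ell-k)(t+\ell)}{(2\ell-2k-1)(2t+2\ell+1)},\qquad g_{k,i}:=f_{k,i}\,W_k^a. \]
The function $W_k$ is bounded at infinity, and its only poles are simple ones at $-\ell-\frac12$ for $-n\leqslant\ell<k$. Each of its factors equals $1$ at $t=-k-\frac12$. So the partial fraction decomposition of $g_{k,i}$ is $f_{k,i}$ plus a linear combination of those $f_{\ell,j}$ for which $(\ell,j)$ precedes $(k,i)$ in $J_n$. This change of basis is unitriangular, whence
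\begin{equation}\label{newbasis}
\Delta_n=\det\big(\mathcal{L}(g_{k,i}\,g_{\ell,j})\big)_{(k,i),(\ell,j)\in J_n}.
\end{equation}

Let $h$ be the least integer with $2^h\geqslant2n$, and let $u=k+n$ be the number of factors of $W_k$. Since $u<2^h$, the sum of the binary digits of $u$ is at most $h$, and Legendre's formula gives
\[ v_2(u!)=\sum_{e=1}^{h}\lfloor u/2^e\rfloor\geqslant u-h. \]
Substitute $t=b+2^hz$ in $W_k$, where $b\in\mathbb{Z}$. The denominator then lies in $1+2\mathbb{Z}[z]$, and the numerator is
\[ \pm\,4^u\,u!\prod_{\ell=-n}^{k-1}(b+\ell+2^hz). \]
The $b+\ell$ are $u$ consecutive integers. So for each $e\leqslant h$, at least $\lfloor u/2^e\rfloor$ factors of the last product are divisible by $2^e$ in $\mathbb{Z}[z]$, and the product is divisible by $2^{v_2(u!)}$. Therefore $W_k(b+2^hz)\in2^{4u-2h}\mathcal{R}$. As $f_{k,i}(b+2^hz)\in\mathcal{R}$, Lemma \ref{lem_int} yields
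\[ v_2\big(\mathcal{L}(g_{k,i}\,g_{\ell,j})\big)\geqslant4a(k+n)+4a(\ell+n)-(4a+s+1)h-1. \]
Each of the values $0,1,\ldots,2n-1$ is taken by $k+n$ in $a$ rows of \eqref{newbasis}, and by $\ell+n$ in $a$ columns. Expanding the determinant, we conclude that
\[ v_2(\Delta_n)\geqslant2a\sum_{u=0}^{2n-1}4au-O(nh)=16a^2n^2-O(n\log n).\qedhere \]
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that $\zeta_2(j)$ is rational for every odd $j\in[s+3,s+2a+1]$. The values at even $j$ are zero, so \eqref{H} holds. Let $q\to\infty$ through the primes. By Lemmas \ref{lem_den} and \ref{lem_nonzero}, $N_q$ is eventually a nonzero integer, so $|N_q|\geqslant2^{v_2(N_q)}\geqslant2^{v_2(\Delta_q)}$. Lemmas \ref{lem_arch} and \ref{lem_2adic} now give
\begin{equation}\label{final}
16a^2q^2\log2\leqslant2a(a+s+2)\,q\log d_{2q}+O(q\log q).
\end{equation}
By the prime number theorem, $\log d_{2q}=(2+o(1))q$. Dividing \eqref{final} by $4aq^2$ and passing to the limit, we get $4a\log2\leqslant a+s+2$. This contradicts the hypothesis.
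\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $4\log2-1>1$, Theorem \ref{thm2} applies with $a=s+2$, and then $s+2a+1=3s+5$. The last assertion is the case $s=3$.
\end{proof}

\begin{remark}
Theorem \ref{thm1} does not need the prime number theorem. For $a=s+2$, Hanson's elementary bound $d_n<3^n$ \cite{Han72} already turns \eqref{final} into the false inequality $\log4\leqslant\log3$.
\end{remark}

\end{document}
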